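\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\normalfont(\alph*)}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}[1]{\mathcal{R}\left\{#1\right\}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The Optimal Constant in the Kato--Beurling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of T.~Kato, a $C_0$-semigroup with $\limsup_{t\downarrow0}\norm{T(t)-\Id}\le 2-\eps$ is holomorphic. We show that the best resulting bound for $\limsup_{t\downarrow 0}\norm{tAT(t)}$ is $(\pi+o(1))\,\eps^{-1}\log(1/\eps)$, and half of this for contractive semigroups. The same order is optimal for every test polynomial in the Kato--Beurling theorem. We also compute the smallest value of $\limsup_{t\downarrow0}\norm{f(T(t))}$ that renorming can approach for a holomorphic semigroup, and obtain Stein's angle on arbitrary regular interpolation spaces of exponent $\theta$. Finally, we remove the a priori $\mathcal R$-boundedness assumption from the corresponding characterization of maximal regularity.
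\end{abstract}

\maketitle

\section{Introduction}

Around 1970, J.W.~Neuberger~\cite{Neu70}, T.~Kato~\cite{Kat70} and A.~Beurling~\cite{Beu70} discovered that the regularity of a $C_0$-semigroup $(T(t))_{t\ge0}$ is governed by the size of $T(t)-\Id$ for small $t$. In the form given by S.~Fackler~\cite[Theorem~2.2]{Fac13}, the \emph{Kato--Beurling theorem} says that $T$ is holomorphic as soon as
\begin{equation}\label{eq:gap}
 \limsup_{t\downarrow0}\norm{f(T(t))}<\norm f_\ID:=\max_{\abs z\le1}\abs{f(z)}
\end{equation}
for some polynomial $f$. Conversely, if $T$ is holomorphic and $\abs{f(1)}<\norm f_\ID$, then \eqref{eq:gap} holds for $z^Kf^N$ with suitable large $N$ and $K$.

Our main aim is to determine how much regularity a gap of given size provides. T.~Hyt\"onen and S.~Lappas~\cite[Section~3]{HL22} studied this question for its applications to vector-valued Littlewood--Paley--Stein theory. They proved that $\norm{T(t)}\le M$ and $\norm{T(t)-\Id}\le2-\eps$ for all $t>0$ imply
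\[
 \sup_{t>0}\norm{tAT(t)}\le C M^4\eps^{-2}\bigl(1+\log(M/\eps)\bigr),
\]
where $A$ is the generator. This is the best earlier estimate known to us. We show that the optimal bound is
\[
 (\pi+o(1))\,\frac1\eps\log\frac1\eps\qquad(\eps\downarrow0),
\]
and that $\pi$ is replaced by $\pi/2$ for contractive semigroups (Theorem~\ref{thm:kato}). In particular, the logarithm cannot be removed. Moreover, $\eps^{-1}\log(1/\eps)$ is the optimal order for \emph{every} polynomial with $\abs{f(1)}<\norm f_\ID$ (Theorem~\ref{thm:main}).

In the second part we turn to the converse. Fackler asked whether the factor $z^K$ is needed~\cite[Remark~2.6]{Fac13}. A.~Borichev, A.~Gomilko and Yu.~Tomilov report in~\cite{BGT26}, where a discrete version of the theory is developed, that it has been removed in a companion paper. We make no claim to that result. We have not seen the companion paper and cannot exclude further overlap with Section~\ref{sec:converse}. There we give an exact formula for $\lim_N\limsup_{t\downarrow0}\norm{f(T(t))^N}^{1/N}$ and show that, after renorming, the power $N$ can be dropped as well. The formula yields the angle $(1-\theta)\delta_1+\theta\delta_2$ in the extrapolation theorem~\cite[Theorem~3.3]{Fac13}. For the complex method this angle comes from Stein's interpolation theorem, and the real method was treated by N.~Lindemulder and E.~Lorist~\cite{LL21}.

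In the last part we consider $\mathcal R$-analyticity. The criterion~\cite[Theorem~5.4]{Fac13} presupposes that $\{T(t):0<t<1\}$ is $\mathcal R$-bounded. We prove that this is superfluous if $f(0)\ne f(1)$, and that the restriction on $f$ cannot be omitted.

Section~\ref{sec:sharp} contains the main results. Section~\ref{sec:extra} depends only on Section~\ref{sec:converse}, and Section~\ref{sec:R} can be read on its own. All Banach spaces are complex and non-zero.

\section{A sharp form of the Kato--Beurling theorem}\label{sec:sharp}

We write
\[
 \ell(\eps):=\eps^{-1}\log(1/\eps),\qquad \kappa(T):=\limsup_{t\downarrow0}\norm{tAT(t)},
\]
with $\kappa(T)=\infty$ if $T$ is not differentiable. Recall that $T$ is holomorphic if and only if $\kappa(T)<\infty$~\cite[Section~3.7]{ABHN11}. Let $\IC_1[z]$ be the set of polynomials with $\abs{f(1)}<\norm f_\ID$. By strong continuity, only these can satisfy~\eqref{eq:gap}.

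Throughout this section $f\in\IC_1[z]$ has degree $n$ and $\norm f_\ID=1$. We call $\theta\in(0,2\pi)$ a \emph{peak} if $\abs{f(e^{i\theta})}=1$. There are finitely many peaks, because $1-\abs{f(e^{ix})}^2$ is a non-zero trigonometric polynomial. At a peak,
\[
 d(\theta):=e^{i\theta}f'(e^{i\theta})/f(e^{i\theta})
\]
is real, since the tangential derivative of $\log\abs f$ vanishes, and positive by Hopf's lemma. The polynomial $(z-1)/2$ has the single peak $\pi$, with $d(\pi)=1/2$.

We begin with the upper bound. As in Beurling's work~\cite{Beu70}, we apply high powers of $f$ to scalar orbits. The point is that a single power controls a window of width $\sqrt{\abs\xi}$ around the frequency $\xi$.

\begin{lemma}\label{lem:upper}
Let $\theta$ be a peak, $d=d(\theta)$, $\Lambda=d\max\{\theta,2\pi-\theta\}$ and $L=2+n/d$. For every $\eta>0$ there is $\eps_0=\eps_0(f,\eta)>0$ with the following property. If $0<\eps<\eps_0$, $c\in\{0,1\}$ and a $C_0$-semigroup $T$ satisfies
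\[
 \norm{T(s)}\le M,\quad\norm{T(s)-c\Id}\le a,\quad\norm{f(T(s))}\le1-\eps\qquad(0<s\le L),
\]
then $T(1)X\subseteq D(A)$ and $\norm{AT(1)}\le(a\Lambda/2+\eta M)\,\ell(\eps)$.
\end{lemma}

\begin{proof}
We have $M\ge1$ and may assume $a\le2M$. Take unit vectors $x\in D(A)$ and $x'\in X'$. Put $u(s)=\langle T(s)x,x'\rangle$ on $[0,L]$ and $u=0$ elsewhere. Since $A$ is closed and densely defined, it suffices to estimate $u'(1)$. Fix $\omega\in(0,1/4)$ and set $\alpha=(1-3\omega)/\Lambda$. Below, all constants and all $o(\cdot)$-terms depend only on $f$ and $\omega$.

\emph{Step 1: Frequency windows.} For $m\in C_c^\infty(\IR)$ let
\[
 m(D)u(s)=\int_\IR\check m(r)u(s+r)\,dr,\qquad \check m(r)=\frac1{2\pi}\int_\IR m(\xi)e^{-i\xi r}\,d\xi.
\]
Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\IZ}\chi(\cdot-k)=1$, and put
\[
 \chi_k(\xi)=\chi\bigl(\sign(\xi)\abs\xi^{1/2}-k\bigr),\qquad\xi_k=k\abs k.
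\]
For large $\abs k$ the functions $y\mapsto\chi_k(\xi_k+\abs ky)$ are supported in $[-3,3]$, and their derivatives of each order are bounded uniformly in $k$. In particular $\norm{\check\chi_k}_1\le C$. We claim that $u_k:=\chi_k(D)u$ satisfies, for large $\abs k$,
\begin{equation}\label{eq:window}
 \abs{u_k(s)}+k^{-2}\abs{u_k'(s)}\le CM\bigl(e^{-\alpha\eps k^2}+k^{-4}\bigr)\qquad(\abs{s-1}\le\omega).
\end{equation}

Let $h=\theta/k^2$ if $k>0$ and $h=(2\pi-\theta)/k^2$ if $k<0$, so that $e^{ih\xi_k}=e^{i\theta}$. Let $N=\lfloor(1-3\omega)/(dh)\rfloor$. Then $\alpha k^2-1\le N\le Ck^2$. Define
\[
 m(\xi)=\chi_k(\xi)\,e^{iNdh(\xi-\xi_k)}f(e^{ih\xi})^{-N}.
\]
For complex $z$ near $0$ we have $f(e^{i(\theta+z)})=f(e^{i\theta})\exp(idz+O(z^2))$. Substitute $\xi=\xi_k+\abs ky$, which corresponds to $z=h\abs ky=O(\abs y/\abs k)$. The factor multiplying $\chi_k$ then becomes a holomorphic function of $y$ on $\abs y<4$ which is bounded uniformly in $k$. By Cauchy's estimates, $y\mapsto m(\xi_k+\abs ky)$ has uniformly bounded derivatives of each order. Integration by parts gives
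\begin{equation}\label{eq:kernel}
 \abs{\check m(r)}\le C\abs k(1+\abs{kr})^{-6}.
\end{equation}
The same holds for the symbol $k^{-2}\xi m(\xi)$.

Write $f^N=\sum_jc_jz^j$ and $w(s)=\sum_jc_ju(s+jh)$. By the definition of $m$,
\[
 u_k(s)=e^{iNdh\xi_k}\int_\IR\check m(r)\,w(s-Ndh+r)\,dr,
\]
and $u_k'$ is given by the same formula with the symbol $i\xi m(\xi)$. If $\abs{s-1}\le\omega$ and $\abs r\le\omega$, then $s':=s-Ndh+r$ lies in $[\omega,2]$ and $s'+nNh\le L$. Hence
\[
 \abs{w(s')}=\abs{\langle T(s')f(T(h))^Nx,x'\rangle}\le M(1-\eps)^N\le CMe^{-\alpha\eps k^2}.
\]
On all of $\IR$, Parseval's identity gives $\abs w\le M\sum_j\abs{c_j}\le M(nN+1)^{1/2}\le CM\abs k$. Splitting the integral at $\abs r=\omega$ and using \eqref{eq:kernel} proves \eqref{eq:window}.

\emph{Step 2: High frequencies.} Let $K=\lceil(\ell(\eps)/2\alpha)^{1/2}\rceil$, so that $e^{-\alpha\eps K^2}\le\eps^{1/2}$. As $\eps\downarrow0$, comparison with integrals yields
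\[
 \sum_{k>K}\Bigl(1+\frac{k^2}{K^2}\Bigr)e^{-\alpha\eps k^2}\le\frac{Ce^{-\alpha\eps K^2}}{\eps K}\le\frac C{\sqrt{\log(1/\eps)}}=o(1).
\]
Let $v=V(D)u$ with $V=\sum_{\abs k\le K}\chi_k\in C_c^\infty(\IR)$. The series $u-v=\sum_{\abs k>K}u_k$ converges in $L^2(\IR)$, and by \eqref{eq:window} also in $C^1[1-\omega,1+\omega]$. Therefore
\begin{equation}\label{eq:high}
 \sup_{\abs{s-1}\le\omega}\abs{u(s)-v(s)}=o(1)M,\qquad\abs{u'(1)-v'(1)}=o(K^2)M.
\end{equation}

\emph{Step 3: Low frequencies.} The function $g=v-c\langle x,x'\rangle$ is entire of exponential type at most $B=(K+1)^2$. On $\IR$ it is bounded by $CMK$, since $\norm{\check V}_1\le CK$. The interpolation formula behind Bernstein's inequality~\cite[Chapter~11]{Boa54} states that every such function satisfies
\[
 g'(1)=\frac{4B}{\pi^2}\sum_{j\in\IZ}\frac{(-1)^j}{(2j+1)^2}\,g\Bigl(1+\frac{(2j+1)\pi}{2B}\Bigr).
\]
The moduli of the coefficients add up to $B$. At the nodes in $[1-\omega,1+\omega]$ we have $\abs g\le a+o(1)M$ by \eqref{eq:high}. The coefficients of the other nodes have total mass $O(1)$, so these nodes contribute $O(K)M$. Altogether
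\[
 \abs{u'(1)}\le(a+o(1)M)K^2=(a+o(1)M)\frac{\Lambda}{2(1-3\omega)}\,\ell(\eps).
\]
Choose first $\omega$ and then $\eps$ small.
\end{proof}

For the lower bound we need two scalar estimates. Put $\Lambda_*=\min\{\theta d(\theta):\theta\text{ a peak}\}$. Let $1/\gamma$ be the largest order of a real zero of $1-\abs{f(e^{ix})}^2$. For $f=(z-1)/2$ we have $\Lambda_*=\pi/2$ and $\gamma=1/2$.

Let $S(t)u=u(\cdot+t)$ be the left shift. For a tuple $\mathbf t=(t_1,\dots,t_N)$ of positive numbers, of \emph{length} $N\ge0$, set
\[
 F_{\mathbf t}=f(S(t_1))\cdots f(S(t_N)),\qquad F_\emptyset=\Id.
\]
The use of H\"older's inequality in part (b) below is familiar from the Littlewood--Offord problem, see~\cite{Hal77}.

\begin{lemma}\label{lem:scalar}
\begin{enumerate}
 \item If $0<\lambda<\Lambda_*$, then $\sup_{x>0}\abs{f(e^{(i-b)x})}\le e^{-\lambda b}$ for all small $b>0$.
 \item There is $C=C(f)$ such that for all $\Phi\in W^{2,1}(\IR)$ and all $\mathbf t$ of length $N\ge1$
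 \[
  \norm{F_{\mathbf t}\Phi}_\infty\le CN^{-\gamma}(\norm\Phi_1+\norm{\Phi''}_1).
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there are $b_j\downarrow0$ and $x_j>0$ such that $z_j=e^{(i-b_j)x_j}$ satisfies $\abs{f(z_j)}>e^{-\lambda b_j}$. By the maximum principle, a subsequence of $(z_j)$ converges to $e^{i\theta}$ for a peak $\theta$. Along it, $b_jx_j\to0$ and $\liminf x_j\ge\theta$. Integrating the radial derivative of $\log\abs f$ gives
\[
 \log\abs{f(z_j)}=\log\abs{f(e^{ix_j})}-b_jx_j(d(\theta)+o(1))\le-b_j(\Lambda_*-o(1)),
\]
a contradiction.

(b) By Fourier inversion and H\"older's inequality it suffices to prove
\[
 \sup_{t>0}\int_\IR\abs{f(e^{it\xi})}^N\frac{d\xi}{\pi(1+\xi^2)}\le CN^{-\gamma}.
\]
The integral is the Poisson integral of $\abs f^N$ over the unit circle at the point $e^{-t}$. On a small arc around $1$ we have $\abs f\le q<1$. Off this arc the Poisson kernel is bounded uniformly in $t$. So the integral is at most $q^N+C\int_0^{2\pi}\abs{f(e^{ix})}^Ndx$. This is $O(N^{-\gamma})$, because $\abs{f(e^{ix})}\le\exp(-c\abs{x-\theta}^{1/\gamma})$ near each peak $\theta$, for some $c>0$.
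\end{proof}

The extremal orbits are damped wave packets placed at a distance of order $\ell(\eps)$ from the origin.

\begin{lemma}\label{lem:packet}
Let $0<\eta<1/2$ and $s_0=(1-\eta)(1-2\eta)\gamma\Lambda_*\ell(\eps)$. There is $N_1=N_1(f,\eta)$ such that for all small $\eps$ there is a smooth function $\varphi$ on $[0,\infty)$ with the following properties.
\begin{enumerate}
 \item $\abs{\varphi'(s_0)}\ge1$. Moreover, as $\eps\downarrow0$, we have $\norm\varphi_\infty\le1+o(1)$, and $\varphi=o(1)$ uniformly outside $J=[s_0-\sqrt{s_0},s_0+\sqrt{s_0}]$.
 \item $\norm{F_{\mathbf t}\varphi}_\infty\le\frac12(1-\eps)^N$ for all $\mathbf t$ of length $N\ge N_1$.
 \item $\sup_{\mathbf t}(1-\eps)^{-N}\norm{F_{\mathbf t}(S(h)\varphi-\varphi)}_\infty\to0$ as $h\downarrow0$, where $N$ is the length of $\mathbf t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=(1-2\eta)\Lambda_*$, $b=2\eps/(\eta\lambda)$ and $N_0=\gamma\ell(\eps)$, so that $s_0=(1-\eta)\lambda N_0$. Fix a smooth probability density $\nu$ with mean $1$ and support in $[1-\eta,1+\eta]$, and define
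\[
 \varphi(s)=\int e^{(i\xi-b)(s-s_0)}\nu(\xi)\,d\xi=e^{-b(s-s_0)}\psi(s-s_0).
\]
Here $\psi$ is a Schwartz function independent of $\eps$, with $\abs\psi\le1$. Clearly $\varphi'(s_0)=i-b$.

With $q=2\gamma/\eta$ we have $bs_0\le q\log(1/\eps)\le q\log(1+s_0)$ for small $\eps$. By concavity, $e^{br}\le(1+r)^q$ for $0\le r\le s_0$. The rapid decay of $\psi$ and its derivatives therefore gives
\begin{equation}\label{eq:decay}
 \abs{\varphi^{(j)}(s)}\le C(1+\abs{s-s_0})^{-2}\qquad(s\ge-1,\ j=0,1,2)
\end{equation}
with $C$ independent of $\eps$. Since $b\sqrt{s_0}\to0$, part (a) follows.

As $(1+\eta)\lambda<\Lambda_*$, Lemma~\ref{lem:scalar}(a) shows that for small $\eps$
\[
 \abs{f(e^{t(i\xi-b)})}\le e^{-\lambda b}\le1-\eps\qquad(t>0,\ \abs{\xi-1}\le\eta).
\]
We may apply $F_{\mathbf t}$ under the integral defining $\varphi$. Hence the supremum in (c) is at most $e^{bs_0}\sup_{\abs{\xi-1}\le\eta}\abs{e^{h(i\xi-b)}-1}$, which proves (c). In the same way, for $N\ge N_0$ and small $\eps$,
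\[
 \norm{F_{\mathbf t}\varphi}_\infty\le e^{bs_0-\lambda bN}\le e^{-\eta\lambda bN}=e^{-2\eps N}\le\tfrac12(1-\eps)^N,
\]
where the last step uses $\eps N_0\to\infty$.

For smaller $N$, multiply $\varphi$ by a fixed smooth cut-off which is $1$ on $[0,\infty)$ and $0$ on $(-\infty,-1]$. By \eqref{eq:decay} and Lemma~\ref{lem:scalar}(b), $\norm{F_{\mathbf t}\varphi}_\infty\le C_1N^{-\gamma}$ with $C_1$ independent of $\eps$. Choose $N_1$ with $C_1N_1^{-\gamma}\le1/4$. For small $\eps$ the inequality
\[
 C_1N^{-\gamma}\le\tfrac12(1-\eps)^N
\]
holds at $N=N_1$. It also holds at $N=N_0$, because $N_0^{-\gamma}=o(\eps^\gamma)$ and $(1-\eps)^{N_0}\sim\eps^\gamma$. Since $N\mapsto\gamma\log N+N\log(1-\eps)$ is concave, it holds on all of $[N_1,N_0]$. This proves (b).
\end{proof}

\begin{theorem}[Sharp Kato--Beurling theorem]\label{thm:main}
Let $f\in\IC_1[z]$ with $\norm f_\ID=1$. There are $c,C,\eps_0>0$, depending only on $f$, such that the following holds for $0<\eps<\eps_0$.
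\begin{enumerate}
 \item If a $C_0$-semigroup satisfies $\limsup_{t\downarrow0}\norm{T(t)}\le M$ and $\limsup_{t\downarrow0}\norm{f(T(t))}\le1-\eps$, then it is holomorphic and
 \[
  \limsup_{t\downarrow0}\norm{tAT(t)}\le CM\,\frac1\eps\log\frac1\eps.
 \]
 This remains true if all three upper limits are replaced by $\sup_{t>0}$.
 \item There is a contractive $C_0$-semigroup with $\norm{f(T(t))}\le1-\eps$ for all $t>0$ and
 \[
  \limsup_{t\downarrow0}\norm{tAT(t)}\ge c\,\frac1\eps\log\frac1\eps.
 \]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M'>M$ and $0<\eps'<\eps$. For all small $t$, Lemma~\ref{lem:upper} applies to $s\mapsto T(ts)$ with $c=0$, $a=M'$ and the gap $\eps'$. Now let $M'\downarrow M$ and $\eps'\uparrow\eps$. Under the global assumptions the lemma applies for every $t>0$.

(b) Let $Y$ be the space of all $u\in C_b[0,\infty)$ for which
\begin{equation}\label{eq:norm}
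 \norm u_Y:=\sup_{N\ge0}\ \sup_{\mathbf t\in(0,\infty)^N}(1-\eps)^{-N}\norm{F_{\mathbf t}u}_\infty
\end{equation}
is finite. This norm dominates the supremum norm and is lower semicontinuous with respect to it, so $Y$ is complete. The shifts are contractions on $Y$, and $\norm{f(S(t))}\le1-\eps$ by construction. Let $T$ be the restriction of $S$ to the closed invariant subspace $X$ on which $S$ is strongly continuous. By (a), $T$ is holomorphic.

Take $\varphi$ from Lemma~\ref{lem:packet}, and let $\norm f_1\ge1$ be the sum of the moduli of the coefficients of $f$. The lemma shows that $\varphi\in X$ and $\norm\varphi_Y\le(1+o(1))\norm f_1^{N_1}$. Evaluation at $0$ has norm at most $1$ and maps $AT(s_0)\varphi$ to $\varphi'(s_0)$. Hence
\begin{equation}\label{eq:lower}
 \norm{s_0AT(s_0)}\ge s_0/\norm\varphi_Y,
\end{equation}
which is at least $c\,\ell(\eps)$ if we fix $\eta=1/4$.

Finally, pass to $\widetilde T(t)=\bigoplus_{j\ge1}T(jt)$ on $\ell^2(X)$. This $C_0$-semigroup satisfies the same bounds for $\widetilde T(t)$ and $f(\widetilde T(t))$. The $j$-th summand at time $t=s_0/j$ shows that $\kappa(\widetilde T)\ge\norm{s_0AT(s_0)}$.
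\end{proof}

For Kato's original condition the two estimates match asymptotically.

\begin{theorem}[The constant in Kato's theorem]\label{thm:kato}
Let $\mathcal K(\eps)$ be the supremum of $\limsup_{t\downarrow0}\norm{tAT(t)}$ over all $C_0$-semigroups on Banach spaces with
\[
 \limsup_{t\downarrow0}\norm{T(t)-\Id}\le2-\eps,
\]
and let $\mathcal K_1(\eps)$ be the supremum over the contractive ones. Then
\[
 \lim_{\eps\downarrow0}\frac{\eps\,\mathcal K(\eps)}{\log(1/\eps)}=\pi,\qquad\lim_{\eps\downarrow0}\frac{\eps\,\mathcal K_1(\eps)}{\log(1/\eps)}=\frac\pi2.
\]
The same holds if both upper limits are replaced by $\sup_{t>0}$.
\end{theorem}

\begin{proof}
Let $f=(z-1)/2$. The condition $\norm{T(t)-\Id}\le2-2\eps$ means $\norm{f(T(t))}\le1-\eps$, and $\ell(\eps)\sim2\ell(2\eps)$. So we must show that, with this normalization of the gap, the optimal bounds are asymptotic to $\frac\pi2\ell(\eps)$ and $\frac\pi4\ell(\eps)$.

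For the upper bounds, use Lemma~\ref{lem:upper} with $\Lambda=\pi/2$ as in the previous proof. In general take $(c,a,M)=(1,2,3)$, and for contractions take $(c,a,M)=(0,1,1)$.

For the lower bounds, note that $\norm f_1=1$ and $s_0=(1-\eta)(1-2\eta)\frac\pi4\ell(\eps)$ with $\eta$ arbitrarily small. The contractive case therefore follows from \eqref{eq:lower}.

In the general case, replace $\norm{F_{\mathbf t}u}_\infty$ in \eqref{eq:norm} by $\abs{(F_{\mathbf t}u)(0)}$. The terms with $N\le1$ give $\abs{u(0)}\le\norm u_Y$ and $\norm u_\infty\le3\norm u_Y$, so we again obtain a Banach space. As before $\norm{f(S(t))}\le1-\eps$, and hence $\norm{S(t)}\le3$. The rest of the construction, including \eqref{eq:lower}, is unchanged. It remains to show that now $\norm\varphi_Y\le\frac12+o(1)$.

Tuples of length $N\ge N_1$ are covered by Lemma~\ref{lem:packet}(b). For $N<N_1$ write
\[
 (F_{\mathbf t}\varphi)(0)=2^{-N}\sum_{E\subseteq\{1,\dots,N\}}(-1)^{N-\abs E}\varphi(t_E),\qquad t_E=\sum_{i\in E}t_i.
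\]
If all $t_i\le2\sqrt{s_0}$, then for small $\eps$ no $t_E$ lies in $J$. If some $t_i>2\sqrt{s_0}$, then for each $E\not\ni i$ at most one of $t_E$ and $t_{E\cup\{i\}}$ lies in $J$. In both cases Lemma~\ref{lem:packet}(a) gives $\abs{(F_{\mathbf t}\varphi)(0)}\le\frac12+o(1)$, uniformly in $\mathbf t$.
\end{proof}

\begin{remark}[On the examples]
Showing that a logarithmic loss is real by means of a shift on a tailor-made function space has a precedent in the work of Borichev and Tomilov on decay rates~\cite{BT10}. We do not determine the optimal bound on a prescribed space such as $L^p$, nor the asymptotic constant for general $f$.
\end{remark}

\section{An exact converse}\label{sec:converse}

Let $\Gamma$ consist of $0$ and all $\lambda\ne0$ for which it is \emph{not} true that $r\lambda\in\rho(A)$ for large $r$ and $\norm{R(r\lambda,A)}=O(1/r)$ as $r\to\infty$. By the Neumann series, $\Gamma$ is a closed cone in the closed left half-plane. Moreover, on each closed cone meeting $\Gamma$ only in $0$ one has $\norm{R(\mu,A)}\le C/\abs\mu$ for large $\abs\mu$.

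The usual generation theorems~\cite[Section~3.7]{ABHN11} take the following form. The generator is bounded if and only if $\Gamma=\{0\}$, and $T$ is holomorphic if and only if $\Gamma\cap i\IR=\{0\}$. The angle of holomorphy $\delta(T)\in[0,\pi/2]$ is
\begin{equation}\label{eq:angle}
 \delta(T)=\frac\pi2-\sup\{\abs{\arg(-\lambda)}:0\ne\lambda\in\Gamma\},
\end{equation}
where $\sup\emptyset=0$, and $\delta(T)=0$ means that $T$ is not holomorphic.

The next proof combines Kato's identity~\cite{Kat70} with the renorming device of G.-C.~Rota and G.~Strang~\cite{RS60}. The product estimate \eqref{eq:product} is of the type provided by the Hardy--Sobolev calculus of~\cite{BGT21}; we prove it directly.

\begin{theorem}\label{thm:formula}
Let $T$ be a $C_0$-semigroup and $f\in\IC[z]$.
\begin{enumerate}
 \item One has
 \[
  \beta_T(f):=\lim_{N\to\infty}\limsup_{t\downarrow0}\norm{f(T(t))^N}^{1/N}=\sup_{\lambda\in\Gamma}\abs{f(e^\lambda)}.
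 \]
 \item If $T$ is holomorphic, then $\beta_T(f)$ is the infimum of $\limsup_{t\downarrow0}\norm{f(T(t))}$ over all equivalent norms on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the Banach algebra of bounded functions $(0,1]\to\mathcal L(X)$ modulo those which tend to $0$ in norm as $t\downarrow0$. Its norm is the upper limit at $0$. Let $\mathbf T$ be the class of $T$. Then $\beta_T(f)$ is the spectral radius of $f(\mathbf T)$. Since $\norm{\mathbf T^N}=\norm{\mathbf T}$ for $N\ge 1$, we get $\beta_T(f)\le\norm f_\ID$. This inequality uses only the local boundedness of $T$.

If $e^\lambda\notin\sigma(\mathbf T)$, then $e^\lambda-T(t)$ has uniformly bounded inverses for small $t$. By the identity
\[
 e^\lambda-T(t)=(\lambda-tA)\int_0^1e^{\lambda(1-s)}T(st)\,ds,
\]
whose factors commute on $D(A)$, the same is true for $\lambda-tA$. Also $1\in\sigma(\mathbf T)$ by strong continuity. Thus $e^\Gamma\subseteq\sigma(\mathbf T)$, which gives ``$\ge$'' in (a). If $T$ is not holomorphic, then $e^\Gamma$ contains the unit circle and (a) follows. The cases of bounded $A$ and of $f=0$ are trivial.

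In the remaining case choose a closed convex sector $\Sigma$ with vertex $0$ such that $\Sigma\setminus\{0\}$ lies in the open left half-plane and $\Gamma\setminus\{0\}$ lies in the interior of $\Sigma$. Put $\varrho=\sup_\Sigma\abs{f(e^\lambda)}>0$. Note that $f(e^\lambda)\to f(0)$ as $\lambda\to\infty$ in $\Sigma$. By the maximum principle, $\varrho$ tends to $\sup_\Gamma\abs{f(e^\lambda)}$ as $\Sigma$ shrinks to the convex hull of $\Gamma$.

Replacing $A$ by $A+v$ changes $f(T(t))$ only by $O(t)$, in any equivalent norm. Taking $v$ far inside $\Sigma$, we may therefore assume that $\norm{R(\lambda,A)}\le C/\abs\lambda$ outside the interior of $\Sigma$. In particular $T$ is bounded. We claim that
\begin{equation}\label{eq:product}
 \norm{f(T(t_1))\cdots f(T(t_N))}\le CN^2\varrho^N\qquad(N\ge1,\ t_1,\dots,t_N>0).
\end{equation}
Assume $t_1\ge\dots\ge t_N$ and put $g_j(\lambda)=f(e^{t_j\lambda})$. Telescoping gives
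\[
 g_1\cdots g_N=f(1)^N+\sum_{j=1}^Nf(1)^{N-j}\bigl[f(0)^{j-1}(g_j-f(1))+H_j\bigr],
\]
where $H_j=(g_1\cdots g_{j-1}-f(0)^{j-1})(g_j-f(1))$. On $\Sigma$ we have $\abs{g_j-f(1)}\le Ct_j\abs\lambda$, and $\abs{g_i-f(0)}\le Ce^{-ct_j\abs\lambda}$ for $i<j$. Hence
\[
 \abs{H_j(\lambda)}\le Cj\varrho^j\,t_j\abs\lambda e^{-ct_j\abs\lambda}.
\]
The Cauchy integral over $\partial\Sigma$ gives $\norm{H_j(A)}\le Cj\varrho^j$. Since $\abs{f(0)},\abs{f(1)}\le\varrho$, the claim follows.

For $\varrho'>\varrho$, estimate \eqref{eq:product} shows that
\[
 \norm x':=\sup_{N\ge0}\ \sup_{t_1,\dots,t_N>0}(\varrho')^{-N}\norm{f(T(t_1))\cdots f(T(t_N))x}
\]
is an equivalent norm. In this norm $\norm{f(T(t))}'\le\varrho'$. On the other hand, $\beta_T(f)$ is invariant under renorming and never exceeds $\limsup_{t\downarrow0}\norm{f(T(t))}$. Both assertions follow.
\end{proof}

If $T$ is holomorphic, the closure of $e^\Gamma$ meets the unit circle only at $1$. So $\beta_T(f)<\norm f_\ID$ for every $f\in\IC_1[z]$, and we obtain the following.

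\begin{corollary}
Fix $f\in\IC_1[z]$. A $C_0$-semigroup is holomorphic if and only if \eqref{eq:gap} holds for this $f$ in some equivalent norm. In particular, it is holomorphic if and only if $\limsup_{t\downarrow0}\norm{T(t)-\Id}<2$ in some equivalent norm.
\end{corollary}

\section{Extrapolation of the angle of holomorphy}\label{sec:extra}

As in~\cite[Section~3]{Fac13}, a \emph{regular interpolation space of exponent} $\theta\in(0,1)$ for a couple $(X_1,X_2)$ is an interpolation space $X$ in which $X_1\cap X_2$ is dense and for which
\[
 \norm U_{\mathcal L(X)}\le C\norm U_{\mathcal L(X_1)}^{1-\theta}\norm U_{\mathcal L(X_2)}^\theta,\qquad\norm x_X\le C\norm x_{X_1}^{1-\theta}\norm x_{X_2}^\theta
\]
for all operators $U$ on the couple and all $x\in X_1\cap X_2$. For a semigroup which is not strongly continuous we put $\delta(T)=0$.

\begin{theorem}
Let $X$ be such a space, and let $T_1,T_2$ be consistent, locally bounded semigroups on $X_1,X_2$, one of them strongly continuous. Then the induced semigroup $T$ on $X$ is strongly continuous and
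\[
 \delta(T)\ge(1-\theta)\delta(T_1)+\theta\delta(T_2).
\]
\end{theorem}

\begin{proof}
Strong continuity follows from the two inequalities above and density. The first inequality also gives $\beta_T(f)\le\beta_{T_1}(f)^{1-\theta}\beta_{T_2}(f)^\theta$, since the constant disappears on taking $N$-th roots.

Let $\phi_j=\pi/2-\delta(T_j)$, and let $K_j$ be the closure of $\{e^{-w}:\abs{\arg w}\le\phi_j\}$. If $\delta(T_j)=0$, this is the closed disc. Theorem~\ref{thm:formula} and the bound $\beta_{T_j}(f)\le\norm f_\ID$ show that, for $\lambda$ in the cone $\Gamma$ of $T$,
\begin{equation}\label{eq:interp}
 \abs{f(e^\lambda)}\le\Bigl(\max_{K_1}\abs f\Bigr)^{1-\theta}\Bigl(\max_{K_2}\abs f\Bigr)^\theta.
\end{equation}
By uniform approximation this extends from polynomials to the disc algebra.

For $w=x+iy$ with $x\ge0$ we have $\operatorname{Re}(1-e^{-w})\ge xe^{-x}$ and $\abs{\operatorname{Im}(1-e^{-w})}\le\abs ye^{-x}$. Hence $\abs{\arg(1-z)}\le\phi_j$ on $K_j\setminus\{1\}$. Apply \eqref{eq:interp} to $f(z)=(1-z)^{1\pm i\tau}$ with $\tau>0$, and put $\phi=(1-\theta)\phi_1+\theta\phi_2$. For $e^\lambda\ne1$ we get
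\[
 \abs{1-e^\lambda}\,e^{\tau\abs{\arg(1-e^\lambda)}}\le2e^{\tau\phi}.
\]
Letting $\tau\to\infty$ gives $\abs{\arg(1-e^\lambda)}\le\phi$. Replacing $\lambda\neq0$ by $r\lambda$ and letting $r\downarrow0$ gives $\abs{\arg(-\lambda)}\le\phi$. Now use \eqref{eq:angle}.
\end{proof}

\section{\texorpdfstring{$\mathcal R$}{R}-analyticity without a priori \texorpdfstring{$\mathcal R$}{R}-boundedness}\label{sec:R}

A family $\mathcal T\subseteq\mathcal L(X)$ is \emph{$\mathcal R$-bounded} if
\[
 \Bigl\|\sum_{j\le k}r_jT_jx_j\Bigr\|_{L^2(X)}\le C\Bigl\|\sum_{j\le k}r_jx_j\Bigr\|_{L^2(X)}
\]
for all $k$, all $T_j\in\mathcal T$ and all $x_j\in X$, where the $r_j$ are the Rademacher functions. We write $\mathcal R(\mathcal T)$ for the best constant, and $\mathcal R^{(k)}(\mathcal T)$ for the best constant with $k$ fixed.

We use the following standard facts~\cite[Section~2]{KW04}. Both bounds are subadditive under sums and unions and submultiplicative under products. Strong averages against measures of total variation at most $1$ increase them at most by the factor $2$. A function which is $C^1$ in operator norm on a compact interval has $\mathcal R$-bounded range.

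A holomorphic semigroup is \emph{$\mathcal R$-analytic} if it is $\mathcal R$-bounded on the part of some sector inside the unit disc. By~\cite[Theorem~5.4(a)]{Fac13}, this holds if $\R{T(t):0<t<1}<\infty$ and
\begin{equation}\label{eq:Rgap}
 \lim_{\tau\downarrow0}\R{f(T(t)):0<t<\tau}<\norm f_\ID
\end{equation}
for some polynomial $f$.

\begin{theorem}\label{thm:R}
\begin{enumerate}
 \item If a $C_0$-semigroup satisfies \eqref{eq:Rgap} for a polynomial with $f(0)\ne f(1)$, then it is $\mathcal R$-analytic.
 \item There is a $C_0$-semigroup on a UMD-space which is not $\mathcal R$-analytic but has the following property. For every $f\in\IC_1[z]$ with $f(0)=f(1)$, condition \eqref{eq:Rgap} holds for all sufficiently high powers of $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By the Kato--Beurling theorem $T$ is holomorphic, hence $\mathcal R$-bounded on compact subintervals of $(0,\infty)$. It suffices to prove that $T$ is $\mathcal R$-bounded near $0$.

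For a compactly supported measure $\mu$ on the multiplicative group $G=(0,\infty)$ put $T_\mu(t)=\int T(rt)\,d\mu(r)$. Let $\mathcal I$ be the set of those $\mu$ for which $T_\mu$ is $\mathcal R$-bounded on some interval $(0,\tau)$. By averaging, $\mathcal I$ is an ideal in the convolution algebra of compactly supported measures.

Write $f(z)-f(0)=\sum_{k=m}^na_kz^k$ with $m\ge1$ and $a_ma_n\ne0$. The function $g(t)=f(T(t))-f(0)\Id$ is $\mathcal R$-bounded near $0$. Hence so are
\[
 g(t)g(st)\quad(s>0)\qquad\text{and}\qquad\int_1^2g\Bigl(\frac t{n+ms}\Bigr)g\Bigl(\frac{st}{n+ms}\Bigr)ds.
\]
Thus, with $\delta_r$ the Dirac measure at $r$, the ideal $\mathcal I$ contains
\[
 \mu_0=\sum_ka_k\delta_k,\qquad\mu_s=\sum_{j,k}a_ja_k\delta_{j+ks},\qquad\nu=\int_1^2\sum_{j,k}a_ja_k\delta_{\frac{j+ks}{n+ms}}\,ds.
\]
The quotient $(j+ks)/(n+ms)$ is constant in $s$ only for $(j,k)=(n,m)$, and has non-vanishing derivative otherwise. Therefore $\nu\in a_na_m\delta_1+L^1(G)$.

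Let $\mathcal J$ be the closure of $\mathcal I\cap\mathcal A$ in the Banach algebra $\mathcal A=\IC\delta_1\oplus L^1(G)$. It is an ideal, since the compactly supported elements are dense in $\mathcal A$. The characters of $\mathcal A$ are the coefficient of $\delta_1$ and the maps $\mu\mapsto\hat\mu(y)=\int r^{iy}d\mu(r)$ for $y\in\IR$. The first does not vanish on $\nu$. Next, $\hat\mu_0(0)=f(1)-f(0)\ne0$. For $y\ne0$ the function
\[
 s\mapsto\hat\mu_s(y)=\sum_{j,k}a_ja_k(j+ks)^{iy}
\]
extends real-analytically to $(-m/n,\infty)$. As $s\downarrow-m/n$, the term with $(j,k)=(m,n)$ has no limit, while all other terms converge. So $\hat\mu_s(y)\ne0$ for some $s>0$. Convolving $\mu_0$ or $\mu_s$ with a suitable function in $C_c(G)$, we see that no character annihilates $\mathcal J$. Hence $\delta_1\in\mathcal J$.

Choose $\mu\in\mathcal I$ with $\norm{\delta_1-\mu}\le1/4$ and support in $(0,L]$, where $L\ge1$. Choose $\tau$ such that $C_0=\R{T_\mu(t):0<t<\tau}$ is finite. The numbers $b_k=\mathcal R^{(k)}\{T(t):0<t<\tau\}$ are finite because $T$ is locally bounded. From $T=T_\mu+T_{\delta_1-\mu}$ we get
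\[
 b_k\le C_0+\tfrac12b_k+\tfrac12\R{T(t):\tau\le t\le L\tau}.
\]
Hence $\sup_kb_k<\infty$, as required.

(b) Let $P_1,Q_1,P_2,Q_2,\dots$ be consecutive intervals of positive integers with $\abs{P_m}=\abs{Q_m}=4^m$. Put
\[
 X=Y\oplus Z,\qquad Y=\Bigl(\bigoplus_m\ell^2(P_m)\Bigr)_{\ell^2},\qquad Z=\Bigl(\bigoplus_m\ell^2(Q_m)\Bigr)_{\ell^4}.
\]
This is a UMD-space. Let $u_m\in\ell^2(P_m)$ and $v_m\in\ell^2(Q_m)$ be the unit vectors with all entries $2^{-m}$, and let $B_m=\langle\cdot,v_m\rangle u_m:Z\to Y$. Let $\Delta$ multiply the $j$-th coordinate by $2^j$. For a function $F$ on $(0,\infty)$ set $C_m(F)=F(\Delta)B_m-B_mF(\Delta)$. Since constants cancel, for every $c\in\IC$
\begin{equation}\label{eq:comm}
 \norm{C_m(F)}\le2^{-m}\sum_{j\in P_m\cup Q_m}\abs{F(2^j)-c}.
\end{equation}
Define
\[
 T(t)=\begin{pmatrix}e^{-t\Delta}&\sum_mC_m(e^{-t\,\cdot})\\0&e^{-t\Delta}\end{pmatrix}.
\]
Use \eqref{eq:comm} with $c=1$ on the blocks $P_m\cup Q_m$ where $2^jt\le1$ throughout, and with $c=0$ on those where $2^jt>1$ throughout. At most one block remains, and it contributes at most $2$. So $T$ is uniformly bounded. On each block $T(t)$ is similar to $e^{-t\Delta}$, with a similarity independent of $t$. By density $T$ is a $C_0$-semigroup.

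For $t_m=2^{-\max P_m}$, the $Y$-component of $T(t_m)v_m$ lies in $\ell^2(P_m)$ and equals $u_m+O(2^{-m})$. If $\{T(t_m)\}$ were $\mathcal R$-bounded, we would get $k^{1/2}\le Ck^{1/4}$ for all $k$. So $T$ is not $\mathcal R$-analytic.

Now let $f\in\IC_1[z]$ with $f(0)=f(1)$, and put $\varrho=\max_{[0,1]}\abs f<\norm f_\ID$. The operator $f^N(T(t))$ has the same matrix form as $T(t)$, with $e^{-t\lambda}$ replaced by $F_t(\lambda)=f(e^{-t\lambda})^N$. We have
\[
 \abs{F_t(\lambda)-f(0)^N}\le CN\varrho^N\min\{t\lambda,e^{-t\lambda}\},
\]
so \eqref{eq:comm} gives $\norm{C_m(F_t)}\le C2^{-m}N\varrho^N$. For fixed $m$ these operators act between two fixed Hilbert spaces, so the same estimate holds for their $\mathcal R$-bound. The diagonal entries are multiplication operators on lattices of finite cotype and have $\mathcal R$-bound at most $C\varrho^N$. Summing over $m$ gives
\[
 \R{f^N(T(t)):t>0}\le CN\varrho^N,
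\]
which is smaller than $\norm{f^N}_\ID$ for large $N$.
\end{proof}

\begin{remark}[On the counterexample]
Part (b) reflects the difference between almost $\mathcal R$-sectorial and $\mathcal R$-sectorial operators established by N.~Kalton, E.~Lorist and L.~Weis~\cite[Chapter~6]{KLW19}, whose result suggested the example.
\end{remark}

\begin{corollary}
The generator of a $C_0$-semigroup on a UMD-space has maximal regularity if and only if \eqref{eq:Rgap} holds for some polynomial $f$ with $f(0)\ne f(1)$.
\end{corollary}

\begin{proof}
On UMD-spaces maximal regularity is equivalent to $\mathcal R$-analyticity~\cite{Wei01}. So sufficiency follows from Theorem~\ref{thm:R}(a). Conversely, by~\cite[Theorem~5.4(b)]{Fac13} an $\mathcal R$-analytic semigroup satisfies \eqref{eq:Rgap} for $f(z)=z^K(z-2)^N$ with suitable integers $N,K\ge1$. This polynomial has $f(0)=0\ne f(1)$.
\end{proof}

\end{document}
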